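# Poisson Exchange as Hidden Greedy: A Short Analysis of Weakly Submodular Maximization over Matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

Fu, Qiao, Tao, Wan and Zhang (2026) showed that their Maximum-Gain Poisson Exchange algorithm (MGPE) maximizes a monotone $\gamma$-weakly submodular function over a matroid within a factor arbitrarily close to $\rho_\gamma=1-(\gamma/(2-\gamma))^{\gamma^2/(2(1-\gamma))}$. Under a cardinality constraint, the factor improves to $1-e^{-\gamma}$. We give a short proof of both guarantees for the same algorithm. The observation behind it is that the positions of the base are updated *for the last time* at independent uniform times. Listed in this order, the elements of the output form a growing set, and each is a greedy choice in expectation. One telescoping sum therefore replaces the infinitesimal analysis of the exchange process. The cardinality bound then follows by dropping a single element from the current base.

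## 1 Introduction

Many tasks in learning and statistics, among them sparse regression and data summarization, come down to choosing a few items of large joint utility. When the admissible choices are the independent sets of a matroid $\mathcal M=(U,\mathcal I)$, the task is to solve $\max_{S\in\mathcal I}f(S)$ for a monotone set function $f$. For submodular $f$, continuous greedy attains the optimal factor $1-1/e$ (Calinescu et al., 2011).

Regression objectives are usually not submodular, which led Das and Kempe (2011) to a weaker requirement. A monotone $f$ is *$\gamma$-weakly submodular*, where $\gamma\in(0,1]$, if

$$
\sum_{e\in B\setminus A}\bigl(f(A\cup\{e\})-f(A)\bigr)\ \ge\ \gamma\bigl(f(B)-f(A)\bigr)\qquad\text{for all }A\subseteq B\subseteq U. \tag{1}
$$

Over general matroids, Chen, Feldman and Karbasi (2018) obtained the factor $(1+1/\gamma)^{-2}$ for this class. Fu et al. (2026) raised it to $\rho_\gamma$, which tends to $1-1/e$ as $\gamma\to1$. Their algorithm MGPE keeps a base $A(\tau)$ and exchanges one element at each event of a Poisson process.

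The algorithm takes three lines to state, but its analysis is less direct. It follows the multilinear extension $F$ at the point $\tau\mathbf 1_{A(\tau)}$, a quantity that drifts between events and jumps at them. One differentiates the transition probabilities of the process, finds that the drift cancels the losses from deletions, and integrates with a comparison lemma for one-sided derivatives. The cardinality case needs a further computation with weights on all subsets of the base. This suggests a question.

> **Q.** Can MGPE be analyzed like a greedy algorithm, by adding up the marginal values of the elements it outputs?

We show that it can, if the elements are added in the order of their last exchanges.

### 1.1 Our Results

Our main contribution is a new proof of the following theorem.

**Theorem 1** (Fu et al., 2026, Theorem 1). *Let $f:2^U\to\mathbb R_+$ be monotone and $\gamma$-weakly submodular, let $O$ be an optimal base, and let $\varepsilon\in(0,1)$. Started at time $\varepsilon$ from any base, MGPE returns a base $S_{\rm out}$ with the following properties.*

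*(i) For every matroid, $\mathbb E[f(S_{\rm out})]\ge(\rho_\gamma-\varepsilon)f(O)$, where*

$$
\rho_\gamma\triangleq1-\Bigl(\frac{\gamma}{2-\gamma}\Bigr)^{\frac{\gamma^2}{2(1-\gamma)}}\ \text{ for }\gamma<1,\qquad \rho_1\triangleq1-1/e.
$$

*(ii) For a cardinality constraint, $\mathbb E[f(S_{\rm out})]\ge(1-e^{-\gamma}-\varepsilon)f(O)$.*

The idea is to view the base as a row of slots, each updated at rate $1/\tau$. A slot receives no update after time $\tau$ with probability exactly $\tau$. The elements in such slots therefore form a random subset of the current base, containing each element independently with probability $\tau$. This is precisely the distribution against which MGPE maximizes its marginal gain. So the algorithm is greedy with respect to the part of its output that is already final, although it does not know which part that is. Nothing is ever deleted from this part, and there are no losses to cancel.

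A few more lines give the other two offline guarantees of Fu et al. The function classes are defined in Section 2.1.

**Theorem 2** (Fu et al., 2026, Theorem 2). *For every matroid and every $\varepsilon\in(0,1)$, MGPE satisfies the following.*

*(i) If $f$ is $(\gamma,\beta)$-weakly submodular, then $\mathbb E[f(S_{\rm out})]\ge(R_{\gamma,\beta}-\varepsilon)f(O)$. Here $\zeta\triangleq\max\{\gamma,2-\beta\}$ and $R_{\gamma,\beta}\triangleq1-(\zeta/(2-\zeta))^{\gamma\zeta/(2(1-\zeta))}$, read as $1-e^{-\gamma}$ when $\zeta=1$.*

*(ii) If $f$ is $\alpha$-weakly DR-submodular, then $\mathbb E[f(S_{\rm out})]\ge(1-e^{-\alpha}-\varepsilon)f(O)$.*

The only outside results we use are Brualdi's exchange theorem and textbook properties of Poisson processes. We do not treat the online results or the hard instances of Fu et al.

### 1.2 Related Work

Table 1 sets the two proofs of Theorem 1 side by side.

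**Table 1.** The steps of the two proofs. Appendix letters refer to Fu et al. (2026).

| Step | Fu et al. | This paper |
|---|---|---|
| Quantity followed | $F(\tau\mathbf 1_{A(\tau)})$, with drift and jumps | $f$ of a growing set |
| Its rate of growth | Derivatives of transition probabilities and a conditioned generator (B) | A telescoping sum with one term per slot |
| General matroid | A repair lemma, then absorption of its error term (C.1, C.2) | The same two facts, in one estimate |
| Cardinality | A weighted expansion over subsets, and a separate case $S=O$ (C.4) | Drop the element of least gain |
| Integration | A comparison lemma and a start-time lemma (A) | An integrating factor |

**Poisson exchange processes.** Ganz Rozenman, Kulik, Schwartz and Singh (2026) introduced the exchange process of rate $k/\tau$ for monotone submodular objectives, where $k$ is the rank. They explain it as continuous greedy with rounding on the fly, and analyze it through transition probabilities. Wan and Zhang (2026) work with leave-one-out gains and derive an integral formula for $\mathbb E[F(\tau\mathbf 1_{A(\tau)})]$, which they solve with an integrating factor, as we do. Their derivation splits each path into drift and jumps and evaluates the jumps by a limit over fine partitions. Thus the identity in our Lemma 2(ii) is known in another form. What we add is its interpretation through last exchanges and the resulting proof.

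**Weakly submodular maximization.** The factor $1-e^{-\gamma}$ under a cardinality constraint was first proved for standard greedy by Das and Kempe (2011). Thiery and Ward (2022) introduced the two-sided class in Theorem 2(i). For general matroids, our Lemmas 3 and 4 condense arguments of Fu et al. In particular, it is their idea to apply (1) to the two exchanged elements and to use that reinserting the removed element is always allowed. Our argument for cardinality constraints differs from theirs.

**Uniform random labels.** Two older ideas are close to ours. In reservoir sampling (Vitter, 1985), replacing the stored item at step $m$ with probability $1/m$ makes the last replacement uniform. The rate $1/\tau$ is the continuous version of this rule. For partition matroids, TabularGreedy (Golovin, Krause and Streeter, 2009) fills a table greedily, one color at a time, and each part then outputs its entry of a uniformly random color. Our last exchange times play the role of those colors.

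## 2 Preliminaries

### 2.1 Notation and Function Classes

We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$, and set $f(e\mid A)\triangleq f(A+e)-f(A)$. This marginal is zero when $e\in A$. All objectives are nonnegative and monotone.

The next two classes are needed only for Theorem 2. For $\beta\ge1$, a function is *$(\gamma,\beta)$-weakly submodular* if it satisfies (1) and

$$
\sum_{e\in B\setminus A}f(e\mid B-e)\le\beta\bigl(f(B)-f(A)\bigr)\qquad\text{for all }A\subseteq B\subseteq U. \tag{2}
$$

For $\alpha\in(0,1]$, it is *$\alpha$-weakly DR-submodular* if $f(e\mid A)\ge\alpha f(e\mid B)$ for all $A\subseteq B\subseteq U$ and $e\in U$.

### 2.2 Matroids and Exchanges

Let $\mathcal M$ have rank $k\ge1$. By monotonicity, some base $O$ is optimal. For a base $S$ and $i\in S$, put

$$
\mathcal C_S(i)\triangleq\{j\in U: S-i+j\text{ is a base}\}.
$$

This set contains $i$ and no other element of $S$. A cardinality constraint is a uniform matroid, for which $\mathcal C_S(i)=U\setminus(S-i)$.

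**Lemma 1** (Brualdi, 1969). *For any bases $S$ and $O$, there is a bijection $h:S\to O$ with $h(i)\in\mathcal C_S(i)$ for all $i\in S$.*

### 2.3 Random Subsets

We write $R\sim\tau\mathbf 1_S$ when $R\subseteq S$ contains each element of $S$ independently with probability $\tau$. For $j\in\mathcal C_S(i)$, the quantity $\mathbb E[f(j\mid R-i)]$ is the derivative $\nabla_jF(\tau\mathbf 1_{S-i})$ of the multilinear extension, which is how Fu et al. write it. Like them, we assume that the algorithm can evaluate it exactly.

### 2.4 Poisson Clocks on $(\varepsilon,1]$

A *clock* is a Poisson process of rate $1/\tau$ on $(\varepsilon,1]$, and its points are *rings*. Let $T$ be the last ring, with $T=\varepsilon$ if there is none. We use three standard facts.

- **(P1)** If the points of a Poisson process of rate $k/\tau$ receive independent uniform labels in $\{1,\dots,k\}$, the label classes are $k$ independent clocks. This is the colouring theorem (Kingman, 1993, Section 5.1).
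- **(P2)** For $\tau\in[\varepsilon,1]$, the event $T\le\tau$ says that $(\tau,1]$ contains no ring. It is independent of the rings up to time $\tau$ and has probability $\exp(-\int_\tau^1du/u)=\tau$. In particular, $T$ has density $1$ on $(\varepsilon,1]$.
- **(P3)** Given $T=u>\varepsilon$, the rings before $u$ have their unconditional law. Indeed, the substitution $x=\ln(1/\tau)$ turns the clock into a unit-rate Poisson process and $T$ into its first arrival, after which that process starts afresh.

## 3 Poisson Exchange as Hidden Greedy

We first recall the algorithm.

> **Algorithm 1: MGPE** (Fu et al., 2026)
>
> 1. Let $A$ be any base.
> 2. At each event $\tau$ of a Poisson process of rate $k/\tau$ on $(\varepsilon,1]$, in increasing order:
>    - pick $i\in A$ uniformly at random;
>    - choose $j\in\mathcal C_A(i)$ maximizing $\mathbb E_{R\sim\tau\mathbf 1_A}[f(j\mid R-i)]$;
>    - set $A\leftarrow A-i+j$.
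> 3. Return $S_{\rm out}=A$.

Ties may be broken by any rule that does not look at future events. The pseudocode of Fu et al. also makes one exchange at time $\varepsilon$, which only changes the arbitrary initial base.

Let $A(\tau)$ be the base after all events up to time $\tau$. Denote the maximum in Step 2, and its sum over the base, by

$$
g_i(S,\tau)\triangleq\max_{j\in\mathcal C_S(i)}\mathbb E_{R\sim\tau\mathbf 1_S}[f(j\mid R-i)],\qquad G(S,\tau)\triangleq\sum_{i\in S}g_i(S,\tau).
$$

### 3.1 Last-Exchange Analysis

Store the base in $k$ slots, with each incoming element taking the slot of the outgoing one. By (P1), the slots are updated by independent clocks. An update with $j=i$ also counts as a ring. Let $T_s$ be the last ring of slot $s$, and let $e_s$ be the element in that slot at the end. The *settled set* at time $\tau$ and its expected value are

$$
K(\tau)\triangleq\{e_s:T_s\le\tau\},\qquad Q(\tau)\triangleq\mathbb E[f(K(\tau))].
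$$

The settled set only grows, and $K(1)=S_{\rm out}$. Adding up its increments gives the following lemma, proved in Appendix A.

**Lemma 2** (Hidden greedy). *For every $\tau\in[\varepsilon,1]$:*

*(i) given $A(\tau)$, we have $K(\tau)\sim\tau\mathbf 1_{A(\tau)}$;*

*(ii) $\displaystyle Q(\tau)=Q(\varepsilon)+\int_\varepsilon^\tau\mathbb E[G(A(u),u)]\,du$.*

### 3.2 $\gamma$-Weakly Submodular Objectives

As in any greedy analysis, it remains to compare the available gain with the distance to the optimum. This comparison concerns one fixed base.

**Lemma 3** (Gain versus gap). *Let $f$ be $\gamma$-weakly submodular. For every base $S$, every $\tau\in[0,1]$ and $R\sim\tau\mathbf 1_S$,*

$$
G(S,\tau)\ \ge\ \frac{\gamma}{1+c\tau}\bigl(f(O)-\mathbb E[f(R)]\bigr), \tag{3}
$$

*where $c=2(1-\gamma)/\gamma$ for a general matroid and $c=0$ for a uniform matroid.*

Lemmas 2 and 3 give $Q'(\tau)\ge\frac{\gamma}{1+c\tau}(f(O)-Q(\tau))$ almost everywhere, and one integration yields both parts of Theorem 1. The details are in Appendix B.

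### 3.3 More Structured Objectives

Lemma 2 uses no form of submodularity, so stronger hypotheses affect only the gain bound.

**Lemma 4.** *Let the matroid be arbitrary. If $f$ is $(\gamma,\beta)$-weakly submodular, then (3) holds with $c=2(1-\zeta)/\zeta$. If $f$ is $\alpha$-weakly DR-submodular, then (3) holds with $c=0$ and with $\alpha$ in place of $\gamma$.*

Appendix C proves this lemma and deduces Theorem 2.

## 4 Conclusion

MGPE builds its output greedily, one slot at a time, in a random order that it cannot see. This view explains both of its design choices. The rate $k/\tau$ makes the last exchanges uniform in time, and the point $\tau\mathbf 1_{A-i}$ describes the elements already settled when the slot of $i$ settles. The offline guarantees of Fu et al. then follow from a telescoping sum and an inequality about a single base.

## Appendix A. Proof of Lemma 2

(i) An element of $A(\tau)$ lies in $K(\tau)$ exactly when its slot does not ring in $(\tau,1]$. By (P1) and (P2), these $k$ events have probability $\tau$ each, and they are independent of one another and of the run up to time $\tau$.

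(ii) The times $T_s$ exceeding $\varepsilon$ are almost surely distinct, so

$$
f(K(\tau))-f(K(\varepsilon))=\sum_{s:\ \varepsilon<T_s\le\tau}\Delta_s,\qquad \Delta_s\triangleq f\bigl(e_s\mid K(T_s)-e_s\bigr). \tag{4}
$$

Condition on $T_s=u>\varepsilon$. Let $S$ be the base just before time $u$, and let $i$ be its element in slot $s$. The other clocks are unaffected by the conditioning. Hence, as in (i), given the run through time $u$ we have $K(u)-e_s\sim u\mathbf 1_{S-i}$. The algorithm chose $e_s$ to maximize the expected marginal against exactly this distribution. So the mean of $\Delta_s$ given that run is $g_i(S,u)$.

By (P3), the conditioning does not change the law of the run before $u$. Also, the unconditioned run almost surely has no ring at the fixed time $u$. Writing $a_s(u)$ for the element of $A(u)$ in slot $s$, we obtain

$$
\mathbb E[\Delta_s\mid T_s=u]=\mathbb E\bigl[g_{a_s(u)}(A(u),u)\bigr].
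$$

Since each $T_s$ has density $1$ on $(\varepsilon,1]$, taking expectations in (4) proves (ii). ∎

## Appendix B. Proofs of Section 3.2

### B.1 Proof of Lemma 3

Write $g_i=g_i(S,\tau)$. It suffices to find a random set $X\subseteq R$ such that

$$
\mathbb E[f(j\mid X)]\le(1+c\tau)\,g_i\qquad\text{for all }i\in S,\ j\in\mathcal C_S(i). \tag{5}
$$

Indeed, monotonicity, (1) and Lemma 1 then give

$$
\gamma\bigl(f(O)-\mathbb E[f(R)]\bigr)\le\gamma\,\mathbb E[f(O\cup X)-f(X)]\le\sum_{i\in S}\mathbb E[f(h(i)\mid X)]\le(1+c\tau)\,G(S,\tau).
$$

*General matroid.* Take $X=R$. Fix $i$ and $j$ as in (5), and let $Y=R-i$. Then

$$
\gamma f(j\mid Y+i)\le f(j\mid Y)+(1-\gamma)f(i\mid Y). \tag{6}
$$

For $j\ne i$, this is (1) for $Y\subseteq Y+i+j$, rearranged. For $j=i$, the left side is zero. Both $i$ and $j$ lie in $\mathcal C_S(i)$, so the right side has mean at most $(2-\gamma)g_i$. The event $i\in R$ has probability $\tau$ and is independent of $Y$, so

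$$
\mathbb E[f(j\mid R)]=(1-\tau)\,\mathbb E[f(j\mid Y)]+\tau\,\mathbb E[f(j\mid Y+i)]\le\Bigl(1-\tau+\tau\,\frac{2-\gamma}{\gamma}\Bigr)g_i=(1+c\tau)\,g_i.
$$

*Uniform matroid.* Take $X=R-z$, where $z\in S$ minimizes $g_z$. If $j\notin S-z$, then $j\in\mathcal C_S(z)$, so $\mathbb E[f(j\mid X)]\le g_z\le g_i$. Otherwise $j=i\ne z$, and

$$
\mathbb E[f(i\mid R-z)]=(1-\tau)\,\mathbb E[f(i\mid R-i-z)]\le\mathbb E[f(i\mid R-i)]\le g_i.
$$

The equality holds because the marginal vanishes when $i\in R$. The first inequality holds because its left side is the contribution of the event $z\notin R$ to its right side. ∎

### B.2 Proof of Theorem 1

Let $\eta(\tau)=\gamma/(1+c\tau)$ and $D(\tau)=f(O)-Q(\tau)$. By Lemma 2(ii), $D$ is Lipschitz. Apply Lemma 3 to $S=A(\tau)$ and average, using Lemma 2(i). For almost every $\tau$, this gives

$$
D'(\tau)=-\mathbb E[G(A(\tau),\tau)]\le-\eta(\tau)D(\tau).
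$$

Thus $D(\tau)\exp(\int_\varepsilon^\tau\eta)$ is nonincreasing. Since $D(\varepsilon)\le f(O)$,

$$
f(O)-\mathbb E[f(S_{\rm out})]=D(1)\le e^{-\int_\varepsilon^1\eta}f(O)\le\Bigl(e^{-\int_0^1\eta}+\varepsilon\Bigr)f(O).
$$

The last step uses $0\le\eta\le1$ and the fact that $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$.

For $c=0$, we have $e^{-\int_0^1\eta}=e^{-\gamma}$. This proves (ii), and also (i) when $\gamma=1$. For $c=2(1-\gamma)/\gamma>0$, we have $e^{-\int_0^1\eta}=(1+c)^{-\gamma/c}=1-\rho_\gamma$, which proves (i). ∎

## Appendix C. Proofs of Section 3.3

### C.1 Proof of Lemma 4

Let $f$ be $(\gamma,\beta)$-weakly submodular. For distinct $i,j\notin Y$, put $d=f(Y+i+j)-f(Y)$. By (2),

$$
f(i\mid Y)+f(j\mid Y)=2d-f(j\mid Y+i)-f(i\mid Y+j)\ge(2-\beta)d.
$$

By (1), the left side is also at least $\gamma d$, so it is at least $\zeta d$. Hence (6) holds with $\zeta$ in place of $\gamma$. The computation following (6) then gives (5), and so (3), with $c=2(1-\zeta)/\zeta$.

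Now let $f$ be $\alpha$-weakly DR-submodular. Add the elements $h(i)$, for $i\in S$, to $R$ one at a time. Each $h(i)$ is added to a superset of $R-i$, so it raises the value by at most $f(h(i)\mid R-i)/\alpha$. The final set contains $O$, and therefore

$$
\alpha\bigl(f(O)-f(R)\bigr)\le\sum_{i\in S}f(h(i)\mid R-i).
$$

The right side has mean at most $G(S,\tau)$. ∎

### C.2 Proof of Theorem 2

Repeat Appendix B.2 with Lemma 4 in place of Lemma 3. In case (i), $c=2(1-\zeta)/\zeta$ gives $e^{-\int_0^1\eta}=1-R_{\gamma,\beta}$. In case (ii), $\eta\equiv\alpha$ gives $e^{-\int_0^1\eta}=e^{-\alpha}$. ∎
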